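\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\AC}{\mathsf{AC}^0}

\title{Noisy Computing of General Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the evaluation of an arbitrary, possibly partial, function $f$ of $n$ bits from readings that are wrong with probability $p\in(0,1/2)$. We prove that error probability $\delta$ can always be achieved with
\[
\frac{n}{\KL(p\|1-p)}\,\log\Big(1+\frac{28\,\CG(f)}{n\delta}\Big)+\frac{n}{1-2p}
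\]
queries in expectation. Here $\CG(f)$ is the private-coin certificate game complexity of $f$, a combinatorial parameter that does not involve noise. The leading constant is optimal, and the known sharp upper bounds for the $\mathsf{OR}$ and threshold functions are special cases. We also determine the dependence on $p$ for all functions: the optimal number of queries is $\Phi_\delta(f)/\KL(p\|1-p)$ up to an additive $2n/(1-2p)$, where $\Phi_\delta(f)$ is independent of $p$. As an application, a regular language can be decided with $O(n)$ noisy queries if and only if it is in $\AC$.
\end{abstract}

\section{Introduction}

When any reading of an input bit may be wrong, the obvious defense is repetition. Reading each of $n$ bits about $\log(n/\delta)$ times recovers the whole input with probability $1-\delta$. A basic question in noisy computing, going back to \citet{feige}, is how much of this overhead a given function requires, and how the answer depends on the noise level $p$.

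For the $\mathsf{OR}$ function, \citet{zhu} showed that the answer is $(1\pm o(1))\,n\log(1/\delta)/\KL(p\|1-p)$ when $\delta=o(1)$. For the threshold-$k$ function with $k\le(n+1)/2$, the same formula holds with $\log(k/\delta)$ in the numerator \citep{wang,glx25}. Each of these results uses an algorithm designed for the function at hand. They do not say which property of a function keeps its overhead small, or whether the same divergence governs other functions. This paper addresses both questions for arbitrary functions of $n$ bits.

\subsection{Main Contribution}

Give two players inputs on which $f$ takes different values. Without communication or shared randomness, each names a coordinate. They win if they name the same coordinate and their inputs differ there. The reciprocal of the best worst-case winning probability is the certificate game complexity $\CG(f)$ of \citet{cg}. It is at most $n$ for $\mathsf{OR}$, at most $kn$ for threshold-$k$, and at most $n^2$ for every function.

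Our main result is that the overhead of noise is at most the logarithm of $\CG(f)/n$. More precisely, for fixed $p$ and $\CG(f)\ge n$,
\[
\frac{n\log\frac{\CG(f)}{n\delta}}{\KL(p\|1-p)}+O(n)
\]
queries suffice in expectation. This holds for total and partial functions with any output alphabet, and also when an adversary may lower the noise. The leading constant cannot be improved. Thus any good strategy for a noiseless game gives a noise-tolerant algorithm. We apply this to certificates, formulas, subgraph detection, composed functions and regular languages.

Our second result is that the divergence is universal. For every $f$ and $\delta$, the optimal number of queries times $\KL(p\|1-p)$ is independent of $p$ up to an additive $O(n)$. This gives the exact first-order dependence on $p$ for every function of superlinear noisy query complexity.

The algorithm behind the main result is Bayesian. It reads bit $i$ until the evidence about that bit exceeds a target, which is set by the posterior probability that a player of the game would name $i$. We prove correctness by letting two independent posterior samples play the game. The difficulty is that the targets move as answers arrive, and queries spent on an outdated target cannot be recovered. However, each target is the logarithm of a nonnegative martingale, so all of its movement costs only a constant per bit. The minimax theorem then removes the prior.

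We do not claim that the upper bound is tight for every individual function, or that the algorithm is computationally efficient. Our results concern readings of bits, and they do not recover the sharp bound of \citet{zhu} for $\mathsf{MAX}$ with comparisons.

\subsection{Related Work}

Repetition gives the upper bound $O(\mathsf R(f)\log \mathsf R(f))$, where $\mathsf R$ is the noiseless randomized query complexity. The closest earlier general result is that of \citet{kk}: $O(n\log(k/\delta))$ queries suffice for a $k$-DNF or $k$-CNF. \citet{newman} gave linear-cost protocols for linear-size constant-depth formulas in the related noisy broadcast model. On the converse side, random functions and functions of high influence need $\Omega(n\log n)$ queries \citep{rs,ep,glx25}. Recently \citet{glx26} proved a lower bound for arbitrary functions in terms of degrees in the sensitivity graph. Our main theorem is a general upper bound to set against theirs. Whether amplification is needed when composing randomized algorithms was studied by \citet{bgkw}.

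Without noise, $O(\CG(f))$ queries are known to suffice \citep{jain,cg}. The game strategies that we use for certificates and formulas are due to \citet{cg} and \citet{lls}. Our strategy for regular languages follows the induction of \citet{schutz}, which \citet{ags} used for quantum algorithms.

\citet{bb} simulate small-bias queries from larger-bias ones by filling in a random walk between its exit points. Our proof of universality uses the same idea. We combine it with the embedding of \citet{sk} to obtain the exact conversion rate between general channels.

\subsection{Paper Organization and Notation}

Section~\ref{sec:problem} defines the problem and states the results. Section~\ref{sec:general} proves the bounds for general functions, and Section~\ref{sec:regular} treats regular languages. Section~\ref{sec:channel} treats varying $p$ and other channels. The results we quote are collected in Appendix~\ref{app:useful}.

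Notation: Logarithms are natural, $[n]=\{1,\dots,n\}$, and $\ind[\cdot]$ is an indicator. We write
\[
\lambda=\lambda(p)=\log\frac{1-p}{p},\qquad D=D(p)=\KL(p\|1-p)=(1-2p)\lambda .
\]
In asymptotic statements $p$ is fixed unless we say otherwise.

\section{Problem Formulation and Main Results}\label{sec:problem}

\subsection{Noisy Computing Problem}

Let $\mathcal X\subseteq\{0,1\}^n$, and let $f$ be a nonconstant function on $\mathcal X$ with values in any set. We call $f$ \emph{total Boolean} if it maps all of $\{0,1\}^n$ to $\{0,1\}$. An algorithm adaptively chooses indices $i$ and receives $x_i$, flipped independently with probability $p$. It may use randomness and may stop at a random time. Let $\N_{p,\delta}(f)$ be the infimum of the worst-case expected number of queries, over algorithms that err with probability at most $\delta$ on every $x\in\mathcal X$.

We also consider \emph{$p$-bounded noise}. Here each answer is flipped with some probability in $[0,p]$, which may depend on $x$, the earlier queries and answers, and the current query. The algorithm does not know this rule. The usual model is a special case.

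\subsection{Certificate Games}

A \emph{strategy} assigns to each $x\in\mathcal X$ a probability vector $w_x$ on $[n]$. Following \citet{cg}, and allowing non-Boolean outputs, let $\CG(f)$ be the least number for which some strategy satisfies
\begin{equation}\label{eq:game}
\sum_{i:\,x_i\ne y_i}w_x(i)\,w_y(i)\ \ge\ \frac1{\CG(f)}\qquad\text{whenever } f(x)\ne f(y).
\end{equation}
For $\mathsf{OR}$, let the zero input name a uniform coordinate and let every other input name one of its ones. This shows that $\CG(\mathsf{OR})\le n$.

For total Boolean $f$, we use the following standard notions.
\begin{itemize}
\item $\mathsf C^b(f)$ is the least $k$ such that every $x\in f^{-1}(b)$ has $k$ coordinates whose values force $f=b$.
\item The \emph{sensitivity graph} joins two inputs if they differ in one bit and have different values of $f$. Its maximum degree is the sensitivity $\mathsf s(f)$.
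\end{itemize}

\subsection{Main Results}

\begin{theorem}[Upper bound for general functions]\label{thm:upper}
For every $f$ and all $p,\delta\in(0,1/2)$, there is an algorithm that, on every input and under every $p$-bounded noise rule, errs with probability at most $\delta$ and makes at most
\begin{equation}\label{eq:main}
Q=\frac{n}{D}\log\Big(1+\frac{28\,\CG(f)}{n\delta}\Big)+\frac{\min\{n,\ 10\,\CG(f)/\delta\}}{1-2p}
\end{equation}
queries in expectation. In particular, $\N_{p,\delta}(f)\le Q$, and $\N_{p,1/3}(f)=O\big(n\log(1+\CG(f)/n)\big)$.
\end{theorem}

\begin{corollary}[Matching bounds]\label{cor:tight}
Let $f$ range over total Boolean functions of $n$ bits.
\begin{enumerate}
\item If $\delta=o(1)$ and $k$ is an integer with $1\le k\le (n+1)/2$, then
\[
\max_{f:\ \CG(f)\le kn}\N_{p,\delta}(f)=(1\pm o(1))\frac{n\log(k/\delta)}{D}.
\]
\item If $\delta=o(1)$, $\mathsf s(f)=(1-o(1))n$ and $\CG(f)\le n\,\delta^{-o(1)}$, then $\N_{p,\delta}(f)=(1\pm o(1))\,n\log(1/\delta)/D$. This applies to detecting any fixed subgraph with at least one edge, from noisy readings of the $n=\binom m2$ vertex pairs of a graph.
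\item Suppose the sensitivity graph has an induced subgraph of minimum degree $d\ge1$ in which every edge has an endpoint of degree $\Omega(n)$. If $\CG(f)\le n(1+d)^{O(1)}$, then $\N_{p,1/3}(f)=\Theta(n\log(1+d))$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Certificates, formulas and composition]\label{cor:apps}
Let $f$ be total Boolean.
\begin{enumerate}
\item Bound \eqref{eq:main} holds with $\mathsf C^0(f)\mathsf C^1(f)$ in place of $\CG(f)$. Hence $\N_{p,1/3}(f)=O(\mathsf C^0(f)\mathsf C^1(f))$, and every $k$-DNF or $k$-CNF satisfies $\N_{p,\delta}(f)\le n\log(k/\delta)/D+O(n)$.
\item If $f$ has an AND/OR/NOT formula with $L$ leaves, then \eqref{eq:main} holds with $L$ in place of $\CG(f)$.
\item For every Boolean-valued $g$, we have $\mathsf R(f\circ g)=O\big(n\log(1+\CG(f)/n)\cdot\mathsf R(g)\big)$. This also holds for partial $f$.
\end{enumerate}
\end{corollary}

\begin{theorem}[Regular languages]\label{thm:regular}
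Let $\mathcal L\subseteq\{0,1\}^*$ be regular, and let $f_n$ be its indicator on words of length $n$. If $\mathcal L\in\AC$, then $\N_{p,\delta}(f_n)\le n\log(1/\delta)/D+O(n)$ for all $\delta\in(0,1/2)$. Otherwise $\N_{p,1/3}(f_n)=\Omega(n\log n)$ for infinitely many $n$.
\end{theorem}

\begin{theorem}[Dependence on $p$]\label{thm:channel}
For every $f$ and $\delta\in(0,1/2)$, the limit $\Phi_\delta(f)=\lim_{p\uparrow1/2}D(p)\N_{p,\delta}(f)$ exists, and for every $p\in(0,1/2)$,
\[
\frac{\Phi_\delta(f)}{D(p)}\ \le\ \N_{p,\delta}(f)\ \le\ \frac{\Phi_\delta(f)}{D(p)}+\frac{2n}{1-2p}.
\]
Consequently, if $\N_{p,\delta}(f)/n\to\infty$ along a sequence of functions and error levels, then $\N_{p',\delta}(f)/\N_{p,\delta}(f)\to D(p)/D(p')$ for every fixed $p'$.
\end{theorem}

\section{General Functions}\label{sec:general}

\subsection{Lower Bound}

We need one elementary converse. It is the two-point argument of \citet{zhu}, applied at an input of maximum sensitivity.

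\begin{lemma}\label{lem:sens}
Every total Boolean $f$ satisfies $\N_{p,\delta}(f)\ge\mathsf s(f)\log\frac1{4\delta}\big/D$.
\end{lemma}

\begin{proof}
Let $x$ have $\mathsf s(f)$ neighbors in the sensitivity graph, and let $y$ be one of them, differing from $x$ in bit $i$. Let $M_i$ count the queries to bit $i$. Apply Lemma~\ref{lem:bh} to the event that the output differs from $f(x)$. This gives $2\delta\ge\frac12\exp(-D\,\E_x[M_i])$, so $\E_x[M_i]\ge\log\frac1{4\delta}\big/D$. Now sum over the neighbors.
\end{proof}

\subsection{Upper Bound}

We now prove Theorem~\ref{thm:upper}. Fix a strategy $w$ satisfying \eqref{eq:game}, and set
\[
c=\frac{5\,\CG(f)}{\delta},\qquad H=\Big\lceil\frac{5Q}{\delta}\Big\rceil .
\]
All algorithms in this subsection make at most $H$ queries.

An \emph{environment} consists of an input and a noise rule that assigns a flip probability in $\{0,p\}$ to each pair (history of length less than $H$, current query). There are finitely many environments. A general $p$-bounded rule is a mixture of such rules: replace each flip probability $q$ independently by $p$ with probability $q/p$, and by $0$ otherwise. Since no pair occurs twice in a run, this does not change the law of the run. It therefore suffices to handle all environments.

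Fix a prior $\pi$ on environments, and let $X$ be the input of the random environment. Let $\mathcal F_t$ denote the transcript after $t$ queries, frozen once the algorithm stops. Define
\begin{align*}
m_i(t)&=\E_\pi[\,w_X(i)\mid\mathcal F_t\,],\\
S_i(t)&=\lambda\cdot\big(\#\{\text{answers 1 for bit } i\}-\#\{\text{answers 0 for bit } i\}\big).
\end{align*}
Note that $\sum_i m_i(t)=1$. The procedure is given in Algorithm~\ref{alg:main}. Its behavior on transcripts of probability zero under $\pi$ is irrelevant.

\begin{algorithm}[t]
\caption{\textsc{NoisyEvaluate} for a prior $\pi$}\label{alg:main}
\textbf{Input}: Prior $\pi$, strategy $w$, scale $c$, horizon $H$.\\
\textbf{Output}: Estimate of $f(X)$.
\begin{algorithmic}[1]
\State Set $t\gets0$.
\While{$t<H$ and some $i$ satisfies $e^{|S_i(t)|}<c\,m_i(t)$}
\State Query the least such $i$, and set $t\gets t+1$.
\EndWhile
\State \Return a most likely value of $f(X)$ given $\mathcal F_t$.
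\end{algorithmic}
\end{algorithm}

Let $T$ be the number of queries made, let $M_i(t)$ count the queries to bit $i$ among the first $t$, and put $\sigma_i=2X_i-1$. Suppose that a query to bit $i$ is flipped with probability $q\le p$. It increases $\sigma_iS_i$ by $(1-2q)\lambda\ge D$ on average. It multiplies $e^{-\sigma_iS_i}$ by a factor with mean
\[
(1-q)\frac p{1-p}+q\,\frac{1-p}p\le1 .
\]
Other queries leave $S_i$ unchanged. Since $T\le H$, optional stopping gives, in every fixed environment,
\begin{equation}\label{eq:mart}
\E\big[e^{-\sigma_iS_i(T)}\big]\le1
\qquad\text{and}\qquad
D\,\E[M_i(T)]\le\E\big[\sigma_iS_i(T)\big].
\end{equation}

\subsubsection{Error Analysis}

\begin{lemma}\label{lem:error}
Algorithm~\ref{alg:main} satisfies $\P_\pi(\text{error and }T<H)\le2\,\CG(f)/c$.
\end{lemma}

\begin{proof}
Let $X'$ be a conditionally independent copy of $X$ given $\mathcal F_T$, and let $q_z=\P_\pi(f(X)=z\mid\mathcal F_T)$. The conditional error probability is
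\[
1-\max_zq_z\ \le\ 1-\sum_zq_z^2\ =\ \P_\pi\big(f(X)\ne f(X')\mid\mathcal F_T\big).
\]
Put $Z_i=\ind[S_i(T)>0]$. If $X_i\ne X_i'$, then one of these two bits differs from $Z_i$. So \eqref{eq:game} gives
\[
\ind[f(X)\ne f(X')]\le\CG(f)\sum_iw_X(i)\,w_{X'}(i)\big(\ind[X_i\ne Z_i]+\ind[X'_i\ne Z_i]\big).
\]
The bits $Z_i$ are determined by $\mathcal F_T$. By conditional independence and symmetry,
\begin{equation}\label{eq:two}
\P_\pi(\text{error}\mid\mathcal F_T)\le2\,\CG(f)\sum_im_i(T)\;\E_\pi\big[w_X(i)\,\ind[X_i\ne Z_i]\ \big|\ \mathcal F_T\big].
\end{equation}
On the event $T<H$, the stopping rule ensures that $m_i(T)\le e^{|S_i(T)|}/c$ for all $i$. Also, $X_i\ne Z_i$ implies $|S_i(T)|=-\sigma_iS_i(T)$. Substituting these two facts into \eqref{eq:two} and taking expectations gives
\[
\P_\pi(\text{error and }T<H)\le\frac{2\,\CG(f)}c\;\E_\pi\Big[\sum_iw_X(i)\,e^{-\sigma_iS_i(T)}\Big].
\]
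Condition on the environment. Then $w_X$ is a fixed probability vector, and \eqref{eq:mart} bounds the last expectation by $1$.
\end{proof}

\subsubsection{Query Analysis}

For the minimax step, we need to bound the cost also under distributions other than the prior.

\begin{lemma}\label{lem:cost}
If $\nu$ is a distribution on environments with $\nu\le2\pi$, then Algorithm~\ref{alg:main}, run with prior $\pi$, satisfies $\E_\nu[T]\le Q$.
\end{lemma}

\begin{proof}
Let $m_i^*=\max_{t\le T}m_i(t)$. If bit $i$ is never queried, then $S_i(T)=0$. Otherwise, just before its last query we had $1\le e^{|S_i|}<c\,m_i^*$, and that query changed $S_i$ by $\pm\lambda$. In both cases
\begin{equation}\label{eq:depth}
|S_i(T)|\le\max\{0,\log(c\,m_i^*)\}+\lambda\,\ind[c\,m_i^*>1].
\end{equation}

Under $\pi$, the process $m_i(t)$ is a nonnegative martingale. Put $v_i=2c\,m_i(0)$. Doob's inequality (Lemma~\ref{lem:doob}) and $\nu\le2\pi$ give
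\[
\P_\nu(c\,m_i^*\ge e^s)\le\min\{1,\,v_ie^{-s}\}\qquad(s\ge0).
\]
The integral of the right side over $s\ge0$ is $v_i$ if $v_i\le1$, and $\log(ev_i)$ otherwise. In both cases it is at most $\log(1+ev_i)$. Together with \eqref{eq:mart} and \eqref{eq:depth}, this yields
\[
D\,\E_\nu[M_i(T)]\le\log(1+ev_i)+\lambda\min\{1,v_i\}.
\]
Now sum over $i$. Since $\sum_iv_i=2c$, concavity gives
\[
D\,\E_\nu[T]\le n\log\Big(1+\frac{2ec}{n}\Big)+\lambda\min\{n,2c\}.
\]
The claim follows from $2c=10\,\CG(f)/\delta$, $10e<28$ and $\lambda/D=1/(1-2p)$.
\end{proof}

\subsubsection{Removing the Prior}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider the following finite zero-sum game. A designer chooses a deterministic algorithm that makes at most $H$ queries and outputs a value of $f$. An opponent chooses an environment and one of two tests. In the first test, the designer pays the error probability divided by $\delta$. In the second, the designer pays the expected number of queries divided by $Q$.

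A mixed strategy of the opponent uses the first test with some distribution $\nu_1$ on environments, and the second with some distribution $\nu_2$. If a test is never used, choose its distribution arbitrarily. Let the designer respond with Algorithm~\ref{alg:main} for the prior $\pi=(\nu_1+\nu_2)/2$. By Lemma~\ref{lem:cost}, both $\E_{\nu_1}[T]$ and $\E_{\nu_2}[T]$ are at most $Q$. By Lemma~\ref{lem:error} and Markov's inequality,
\[
\P_{\nu_1}(\text{error})\le\frac{4\,\CG(f)}c+\P_{\nu_1}(T=H)\le\frac{4\delta}5+\frac QH\le\delta .
\]
So the designer pays at most $1$ in expectation. By the minimax theorem, some randomized algorithm pays at most $1$ against every environment in both tests. This is the required algorithm.

The final assertion follows because, for $K=\CG(f)/n$ and any constant $C$, both $\log(1+CK)$ and $\min\{1,CK\}$ are $O(\log(1+K))$.
\end{proof}

\subsection{Consequences}

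\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For the first part, let each input name a uniform coordinate of a smallest certificate. A $0$-certificate and a $1$-certificate conflict in some coordinate, so $\CG(f)\le\mathsf C^0(f)\mathsf C^1(f)$ \citep{cg}. For a $k$-DNF or $k$-CNF, this product is at most $kn$.

For the second part, we recall the argument of \citet{lls}. Push all negations to the leaves. We construct, for each input, a distribution on leaves with the following property. If two inputs give the formula different values, then they differ at some leaf where the product of their probabilities is at least $1/L$. This is trivial for a single leaf.

Consider an OR of subformulas with $L_1,L_2,\dots$ leaves. A satisfying input uses its distribution for one satisfied subformula $j$. A falsifying input mixes its distributions for all subformulas, with weights $L_1/L,L_2/L,\dots$. Subformula $j$ then contains a leaf with product at least $(L_j/L)(1/L_j)=1/L$. The case of AND is dual. Naming the variable at the chosen leaf shows that $\CG(f)\le L$.

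For the third part, apply Theorem~\ref{thm:upper} with $p=1/3$ and $\delta=1/10$. Answer each query to bit $i$ by a fresh run of a bounded-error algorithm on the $i$th copy of $g$. The resulting noise is $1/3$-bounded. Stopping after $10Q$ runs adds at most $1/10$ to the error probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
All three upper bounds follow from Theorem~\ref{thm:upper}.

In the first part, the threshold-$k$ function has $\CG\le\mathsf C^0\mathsf C^1\le kn$, so Lemma~\ref{lem:glx}(a) gives the lower bound.

In the second part, the lower bound is Lemma~\ref{lem:sens}. Containing a fixed graph $F$ is expressed by a DNF of constant width, so $\CG=O(n)$. Moreover, there is an $F$-free graph on $m$ vertices with $O(m)$ edges in which every added edge creates a copy of $F$ \citep{kt}. Hence the sensitivity is $n-O(m)$.

In the third part, the lower bound is Lemma~\ref{lem:glx}(c).
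\end{proof}

\section{Regular Languages}\label{sec:regular}

This section proves Theorem~\ref{thm:regular}. Let $\eta$ be the syntactic morphism of $\mathcal L$. By Lemma~\ref{lem:bcst}, $\mathcal L$ is in $\AC$ exactly when none of the sets $\eta(\{0,1\}^t)$ contains a nontrivial group.

\subsection{Lower Bound}

Suppose that $\eta(\{0,1\}^t)$ contains a nontrivial group. Choose words $u_0,u_1$ of length $t$ such that $\eta(u_0)$ is the identity of this group and $\eta(u_1)$ is an element of order $q\ge2$. Since $\eta(u_0)\ne\eta(u_1)$, there are words $s,s'$ such that exactly one of $su_0s'$ and $su_1s'$ is in $\mathcal L$.

For $z\in\{0,1\}^m$, let $g(z)$ indicate whether $su_{z_1}\cdots u_{z_m}s'\in\mathcal L$. This word has length $n=tm+O(1)$. Each of its bits is a constant, a bit of $z$, or the negation of a bit of $z$. So any noisy algorithm for $f_n$ gives one for $g$ that makes no more queries.

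The value $g(z)$ depends only on $\sum_jz_j$ modulo $q$, and it differs at residues $0$ and $1$. A bit is therefore pivotal whenever the other bits sum to $0$ modulo $q$. For uniform $z$ this has probability $1/q+o(1)$. Thus $g$ has total influence $\Omega(m)$, and Lemma~\ref{lem:glx}(b) gives $\N_{p,1/3}(f_n)=\Omega(n\log n)$ for these lengths.

\subsection{Upper Bound}

By Theorem~\ref{thm:upper}, it suffices to show that $\CG(f_n)=O(n)$ whenever $f_n$ is nonconstant. A finite monoid is \emph{aperiodic} if it contains no nontrivial group. The following lemma is proved in Appendix~\ref{app:monoid}.

\begin{lemma}\label{lem:monoid}
For every finite aperiodic monoid $M$, there is $K\ge1$ with the following property. For every $m$, the words $x\in M^m$ can be assigned probability vectors $w_x$ on $[m]$ such that
\[
\sum_{i:\,x_i\ne y_i}w_x(i)\,w_y(i)\ge\frac1{Km}\qquad\text{whenever }x_1\cdots x_m\ne y_1\cdots y_m .
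\]
\end{lemma}

Let $\mathcal L\in\AC$. The subsets of the syntactic monoid form a finite semigroup, so some power of $\eta(\{0,1\})$ is idempotent. That is, for some $d\ge1$ the set $S=\eta(\{0,1\}^d)$ satisfies $SS=S$. This semigroup contains no nontrivial group, so $M=S\cup\{1\}$ is an aperiodic monoid.

For $n\ge d$, cut the input into $m=\lfloor n/d\rfloor$ blocks of length $d$, followed by a shorter remainder. Map each block into $M$ by $\eta$. With probability $1/2$, a player chooses a block according to Lemma~\ref{lem:monoid} and names a uniform position in it. Otherwise the player names a uniform position among the last $d$.

Suppose that $f_n(x)\ne f_n(y)$. If the products of the blocks differ, the players win with probability at least $1/(4d^2Km)$. If not, the remainders differ, and they win with probability at least $1/(4d^2)$. Hence $\CG(f_n)\le4dKn$, which completes the proof of Theorem~\ref{thm:regular}. \hfill$\square$

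\section{Extension to Varying $p$ and General Channels}\label{sec:channel}

Bound \eqref{eq:main} is nonasymptotic, so it already allows $p$ to depend on $n$. We now compare different noise models directly and prove Theorem~\ref{thm:channel}.

A \emph{channel} $W$ is a pair of distinct distributions $W_0,W_1$ with full support on a finite set. A query to bit $i$ returns a fresh sample from $W_{x_i}$. Put
\[
\ell_W(y)=\log\frac{W_1(y)}{W_0(y)},\qquad\lambda_W=\max_y|\ell_W(y)|,\qquad D_b(W)=\KL(W_b\|W_{1-b}).
\]

\begin{lemma}\label{lem:sim}
Let $V$ and $W$ be channels. Every algorithm for $V$ with finite expected cost can be simulated exactly by an algorithm for $W$. The simulation can be chosen so that, for every input $x$ and index $i$, the numbers $M_i^V$ and $M_i^W$ of queries to bit $i$ satisfy
\[
D_{x_i}(W)\,\E_x[M_i^W]\le D_{x_i}(V)\,\E_x[M_i^V]+2\lambda_W .
\]
\end{lemma}

\begin{proof}
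\emph{Segments.} Under $\P_b$, let $B$ be a Brownian motion started at $0$, with drift $2b-1$ and variance $2$ per unit time. At an almost surely finite stopping time $\tau$, the likelihood ratio of $\P_1$ to $\P_0$ is $e^{B(\tau)}$.

Under $W_0$, the variable $e^{\ell_W}$ has mean one. Its law is therefore a mixture of mean-one laws, each supported on at most two of its values. Draw one of these laws independently of $B$ and $b$. The logarithms of its support points bound an interval containing $0$, possibly the single point $0$. Stop $B$ at the first time $\tau$ at which it hits an endpoint.

Under $\P_0$, the process $e^{B}$ is a martingale and is bounded up to time $\tau$. Hence $B(\tau)$ has the law of $\ell_W$ under $W_0$. Draw a label $Y$ from $W_0$ conditioned on $\ell_W(Y)=B(\tau)$. Call the interval, the stopped path and the label together a \emph{$W$-segment}. The likelihood ratio of a segment is $e^{\ell_W(Y)}$, which depends only on its label. It follows that:
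\begin{enumerate}
\item[(i)] under $\P_b$, the label has law $W_b$;
\item[(ii)] the conditional law of the segment given its label does not depend on $b$;
\item[(iii)] $\E_b[\tau]=(2b-1)\,\E_b[B(\tau)]=D_b(W)$, by optional stopping and (i).
\end{enumerate}
We define $V$-segments in the same way.

\emph{Simulation.} By (i) and (ii), the simulator can turn one $W$-answer about $x_i$ into a $W$-segment with law $\P_{x_i}$, without knowing $x_i$. Concatenating such segments gives a path $B_i$. By the strong Markov property, $B_i$ is a Brownian motion with law $\P_{x_i}$, cut into segments by independent intervals. These paths are independent across $i$.

To answer a $V$-query to bit $i$, the simulator draws a fresh $V$-interval and reads the next $V$-segment from $B_i$, starting where the previous $V$-segment ended. It makes a new $W$-query only when it needs more of the path. By the strong Markov property and (i), the labels it returns are independent samples from $V_{x_i}$. So the simulation is exact.

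\emph{Cost.} Let $\theta\le\theta'$ be the times at which the last used $V$-segment and the last purchased $W$-segment of $B_i$ end. For each of the two types, whether the $k$th segment is used depends only on earlier segments of that type and on independent randomness. Wald's identity and (iii) give
\[
\E_x[\theta]=D_{x_i}(V)\,\E_x[M_i^V],\qquad\E_x[\theta']=D_{x_i}(W)\,\E_x[M_i^W].
\]
After we condition on the other paths and all auxiliary randomness, $\theta$ is a stopping time for $B_i$. From time $\theta$ to time $\theta'$, the path runs until it reaches an endpoint of the current $W$-interval, whose length is at most $2\lambda_W$. The drift has absolute value $1$, so optional stopping gives $\E_x[\theta'-\theta]\le2\lambda_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channel}]
For the binary symmetric channel with parameter $p$, we have $D_0=D_1=D(p)$ and $\lambda_W=\lambda(p)$. Summing Lemma~\ref{lem:sim} over $i$ gives
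\[
D(p)\,\N_{p,\delta}(f)\le D(p')\,\N_{p',\delta}(f)+2\lambda(p)\,n\qquad\text{for all }p,p'\in(0,1/2).
\]
Let $\Phi=\inf_{p'}D(p')\N_{p',\delta}(f)$. Then $0\le D(p)\N_{p,\delta}(f)-\Phi\le2\lambda(p)n$. Since $\lambda(p)\to0$ as $p\uparrow1/2$, the limit exists and equals $\Phi$. Dividing by $D(p)$ gives the stated bounds, and the last assertion follows from them.
\end{proof}

For example, connectivity of an $m$-vertex graph has noisy query complexity $\Theta(m^2\log m)$ \citep{glx25}. Theorem~\ref{thm:channel} shows that its leading term is proportional to $1/D(p)$, although it does not compute that term. Lemma~\ref{lem:sim} also covers asymmetric noise. If two fixed channels have the same pair $(D_0,D_1)$, then the query complexities of any function over these channels differ by $O(n)$, uniformly in $\delta$.

\appendices
\section{Useful Lemmas}\label{app:useful}

\begin{lemma}[Bretagnolle--Huber inequality and divergence decomposition; see \citealp{zhu}]\label{lem:bh}
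Suppose that $x$ and $y$ differ only in bit $i$, and that an algorithm stops almost surely on both inputs. Then every event $A$ determined by its run satisfies $\P_x(A)+\P_y(A^c)\ge\frac12\exp(-D\,\E_x[M_i])$.
\end{lemma}

\begin{lemma}[Doob's maximal inequality]\label{lem:doob}
A nonnegative martingale $m(0),\dots,m(H)$ satisfies $\P(\max_tm(t)\ge u)\le\E[m(0)]/u$ for all $u>0$.
\end{lemma}

\begin{lemma}[\citealp{glx25}, Theorems 1.3 and 1.1; \citealp{glx26}, Theorem 2]\label{lem:glx}
Fix $p\in(0,1/2)$, and let $f$ be a total Boolean function of $n$ bits.
\begin{enumerate}
\item[(a)] If $f$ is threshold-$k$ with $1\le k\le(n+1)/2$, and $\delta=o(1)$, then $\N_{p,\delta}(f)\ge(1-o(1))\,n\log(k/\delta)/D$.
\item[(b)] If the total influence of $f$, that is, the average degree of its sensitivity graph, is $\Omega(n)$, then $\N_{p,1/3}(f)=\Omega(n\log n)$.
\item[(c)] Suppose that an induced subgraph of the sensitivity graph has minimum degree $d_1\ge1$, and that each of its edges has an endpoint of degree at least $d_2\ge d_1$ in the subgraph. Then $\N_{p,1/3}(f)=\Omega(d_2\log(1+d_1))$.
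\end{enumerate}
\end{lemma}

\begin{lemma}[\citealp{bcst}]\label{lem:bcst}
A regular language over $\{0,1\}$ with syntactic morphism $\eta$ is in $\AC$ if and only if, for every $t\ge1$, the set $\eta(\{0,1\}^t)$ contains no nontrivial group.
\end{lemma}

\begin{lemma}[Stability and aperiodicity; see \citealp{pin}]\label{lem:green}
Let $M$ be a finite monoid, and write $a\preceq b$ if $a\in MbM$.
\begin{enumerate}
\item[(a)] If $a\preceq ab$, then $a\in abM$. If $a\preceq ba$, then $a\in Mba$.
\item[(b)] If $M$ is aperiodic, $aM=bM$ and $Ma=Mb$, then $a=b$.
\end{enumerate}
\end{lemma}

\section{Helper Lemma for Theorem~\ref{thm:regular}}\label{app:monoid}

\begin{proof}[Proof of Lemma~\ref{lem:monoid}]
Write $a\prec b$ if $a\preceq b$ and $b\not\preceq a$. The \emph{height} of $a$ is the largest $h\ge0$ for which there is a chain $a\prec a_1\prec\dots\prec a_h$. Thus $a\prec b$ implies that $b$ has smaller height than $a$.

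For $x\in M^m$ and an interval $I\subseteq[m]$, let $x[I]$ be the product of the letters in $I$, with $x[\emptyset]=1$. Let $e_i$ be the $i$th unit vector and let $\ind_I$ be the indicator vector of $I$. For nonnegative vectors $\alpha,\beta$, the \emph{mass} of $\alpha$ is $\sum_i\alpha(i)$, and
\[
\langle\alpha,\beta\rangle_{x,y}=\sum_{i:\,x_i\ne y_i}\alpha(i)\beta(i).
\]

By induction on $h\ge-1$, we construct two families of nonnegative vectors:
\begin{itemize}
\item $\alpha^h_{x,I}$, of mass at most $A_h$, for each word $x$ and interval $I$ such that $x[I]$ has height at most $h$;
\item $\beta^h_{y,J}$, of mass at most $B_h|J|$, for each word $y$ and interval $J$.
\end{itemize}
The constants $A_h,B_h$ depend only on $M$ and $h$. Whenever $\alpha^h_{x,I}$ is defined, the vectors will satisfy
\begin{equation}\label{eq:ind}
I\subseteq J\ \text{ and }\ x[I]\ne y[I]\quad\Longrightarrow\quad\langle\alpha^h_{x,I},\beta^h_{y,J}\rangle_{x,y}\ge1 .
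\end{equation}
For $h=-1$, no $\alpha$ is needed, and we take $\beta^{-1}=0$ and $A_{-1}=B_{-1}=0$. Now let $h\ge0$, and put $\bar\beta_{y,J}=\beta^{h-1}_{y,J}+\ind_J$. For empty $I$ we take $\alpha^h_{x,I}=0$.

\emph{Step 1: the vectors $\alpha^h$.} Let $I$ be nonempty, and let $a=x[I]$ have height at most $h$. Take the shortest prefix of $I$ whose product in $x$ lies in $aM$. If this prefix is empty, put $\alpha^{\mathrm{pre}}=0$.

Otherwise write the prefix as $P\cup\{i\}$, where $i$ is its last position. Then $a\in x[P]M$ and $x[P]\notin aM$. By Lemma~\ref{lem:green}(a), $a\prec x[P]$, so we may put $\alpha^{\mathrm{pre}}=\alpha^{h-1}_{x,P}+e_i$.

Suppose that $y[I]\notin aM$. Then the prefix is nonempty, and $x$ and $y$ have different products on it. So $x_i\ne y_i$ or $x[P]\ne y[P]$. By induction, for every $J\supseteq I$,
\begin{equation}\label{eq:pre}
y[I]\notin aM\quad\Longrightarrow\quad\langle\alpha^{\mathrm{pre}},\bar\beta_{y,J}\rangle_{x,y}\ge1 .
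\end{equation}
Define $\alpha^{\mathrm{suf}}$ symmetrically, using suffixes and $Ma$. Then set
\[
\alpha^h_{x,I}=\alpha^{\mathrm{pre}}+\alpha^{\mathrm{suf}}+\frac{\bar\beta_{x,I}}{|I|}.
\]
Its mass is at most $A_h=2A_{h-1}+B_{h-1}+3$.

\emph{Step 2: forbidden intervals.} Fix a word $y$ and an element $a$ of height at most $h$. Call an interval $U$ \emph{$a$-forbidden} if $a\not\preceq y[U]$. The empty interval is not forbidden. Let $U=[l,r]$ be an inclusion-minimal $a$-forbidden interval. If $l=r$, put $\gamma_U=e_l$.

If $l<r$, let $U^\circ=U\setminus\{l,r\}$ and $u=y[U^\circ]$. By minimality, $a\preceq y_lu\preceq u$ and $a\preceq uy_r$. We claim that $a\prec u$. Otherwise $u\preceq a\preceq y_lu$, so Lemma~\ref{lem:green}(a) gives $u\in My_lu$. Then $a\preceq uy_r\preceq y_luy_r=y[U]$, a contradiction. We may therefore put $\gamma_U=e_l+e_r+\alpha^{h-1}_{y,U^\circ}$.

Suppose that $U\subseteq I$ and $x[I]=a$. Then $a\preceq x[U]$, so $x[U]\ne y[U]$. Hence $x$ and $y$ differ at $l$, at $r$, or in their products on $U^\circ$. The induction hypothesis, with the roles of $x$ and $y$ exchanged, gives
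\begin{equation}\label{eq:forb}
\langle\bar\beta_{x,I},\gamma_U\rangle_{x,y}\ge1 .
\end{equation}

\emph{Step 3: the vectors $\beta^h$.} List the minimal $a$-forbidden intervals inside a nonempty interval $J$ as $U_j=[l_j,r_j]$, for $j=1,\dots,k$. No one of them contains another, so we can order them so that both endpoints increase strictly. Put
\[
l_0=\min J-1,\qquad r_{k+1}=\max J+1,\qquad\rho_j=r_{j+1}-l_{j-1}.
\]
We need two estimates on these weights.

First, suppose that an interval $I\subseteq J$ contains some $U_j$. The intervals it contains form a consecutive range $U_{j_1},\dots,U_{j_2}$, and $I$ lies strictly between $l_{j_1-1}$ and $r_{j_2+1}$. The real intervals $[l_{j-1},r_{j+1}]$ with $j_1\le j\le j_2$ cover this span. Hence
\begin{equation}\label{eq:cover}
\sum_{j:\,U_j\subseteq I}\rho_j\ge|I| .
\end{equation}

Second, at most $|M|$ of the $U_j$ contain both $i$ and $i+1$, for any $i$. Otherwise two of them, with $j<j'$, satisfy $y_{l_j}\cdots y_i=y_{l_{j'}}\cdots y_i$. Then $[l_{j'},r_j]$ has the same product as $U_j$ and is a proper subinterval of it, contradicting minimality. Thus $\sum_j(r_j-l_j)\le|M||J|$, and for $k\ge1$,
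\[
\sum_j\rho_j=\sum_j(r_j-l_j)+(r_{k+1}-r_1)+(l_k-l_0)\le(|M|+2)|J| .
\]

Let $\beta^h_{y,J}$ be $\bar\beta_{y,J}$ plus the sum of the vectors $\sum_j\rho_j\gamma_{U_j}$ over all $a$ of height at most $h$. For empty $J$ it is $0$. Its mass is at most $B_h|J|$, where
\[
B_h=B_{h-1}+1+|M|(|M|+2)(A_{h-1}+2).
\]

\emph{Step 4: verification of \eqref{eq:ind}.} Let $a=x[I]$ and $b=y[I]\ne a$. If $b\notin aM$ or $b\notin Ma$, then \eqref{eq:pre} or its mirror image applies.

Otherwise $b\in aM\cap Ma$. If also $a\preceq b$, then Lemma~\ref{lem:green}(a) gives $aM=bM$ and $Ma=Mb$, so $a=b$ by Lemma~\ref{lem:green}(b). This is excluded. Hence $I$ is $a$-forbidden for $y$, and it contains a minimal $a$-forbidden interval. By \eqref{eq:forb} and \eqref{eq:cover},
\[
\langle\alpha^h_{x,I},\beta^h_{y,J}\rangle_{x,y}\ge\frac1{|I|}\sum_{j:\,U_j\subseteq I}\rho_j\,\langle\bar\beta_{x,I},\gamma_{U_j}\rangle_{x,y}\ge1 .
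\]
This completes the induction.

Finally, take $h=|M|$, which exceeds every height, and $I=J=[m]$. Let $w_x$ be any probability vector that is coordinatewise at least
\[
\frac{\alpha^h_{x,[m]}}{2A_h}+\frac{\beta^h_{x,[m]}}{2B_hm}.
\]
By \eqref{eq:ind}, the lemma holds with $K=4A_hB_h$.
\end{proof}

\end{document}
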